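\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{defin}{Definition}[section]
\newtheorem{prop}[defin]{Proposition}
\newtheorem{prob}[defin]{Problem}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{corol}[defin]{Corollary}
\newtheorem{example}[defin]{Example}
\newtheorem{thm}[defin]{Theorem}

\newcommand{\SKO}{\mathsf S_1(\mathcal K,\mathcal O)}
\newcommand{\cov}{\mathrm{cov}(\mathcal M)}
\newcommand{\non}{\mathrm{non}(\mathcal M)}
\newcommand{\cof}{\mathrm{cof}(\mathcal M)}
\newcommand{\res}{\mathord{\upharpoonright}}

\title{The compact-open game on Menger sets of reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Telg\'arsky asked whether the Menger game and the compact-open game are dual. Aurichi and Dias found regular counterexamples under additional set-theoretic hypotheses. We prove the following.
(1) In ZFC there is a Menger set of reals on which Two has a winning strategy in the compact-open game, so duality fails even for subspaces of the Cantor set.
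(2) Whether such a set can satisfy $\SKO$ is independent of ZFC; this settles the metrizable case of a problem of Aurichi and Dias.
(3) Whether such a set can be Hurewicz is also independent of ZFC.
\end{abstract}

\maketitle

\section{Covering games}\label{s.games}

We first fix the covering properties and the games to be compared. A \emph{set of reals} is a space homeomorphic to a subspace of $2^\omega$.

\begin{defin}[Hurewicz \cite{hur}]
A space $X$ is \emph{Menger} if, given open covers $\mathcal U_n$ of $X$ for $n\in\omega$, one can find finite sets $\mathcal F_n\subseteq\mathcal U_n$ such that each point lies in $\bigcup\mathcal F_n$ for some $n$. It is \emph{Hurewicz} if one can arrange that each point lies in $\bigcup\mathcal F_n$ for all but finitely many $n$.
\end{defin}

Splitting $\omega$ into infinitely many infinite sets, one sees that ``some $n$'' may be replaced by ``infinitely many $n$''.

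\begin{defin}[Telg\'arsky \cite{telg1,topsoe}]
The following games on a space $X$ have an inning for each $n\in\omega$.

In the \emph{Menger game}, One presents an open cover $\mathcal U_n$ and Two selects a finite $\mathcal F_n\subseteq\mathcal U_n$. Two wins exactly when the selected sets cover $X$.

In the \emph{compact-open game}, One presents a compact set $K_n\subseteq X$ and Two answers with an open set $U_n\supseteq K_n$. One wins exactly when the sets $U_n$ cover $X$.
\end{defin}

\begin{thm}[Hurewicz \cite{hur}]\label{t.hur}
The Menger spaces are precisely those on which One has no winning strategy in the Menger game.
\end{thm}

Two games are \emph{dual} when each player has a winning strategy in the first if and only if the opponent has one in the second. Galvin \cite{galvin} proved this for the Rothberger and point-open games, and the two games above are their compact analogues. For regular spaces, Telg\'arsky \cite{topsoe} established three of the four implications that duality requires. By Theorem \ref{t.hur}, his question about the fourth can be put as follows.

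\begin{prob}[Telg\'arsky \cite{topsoe}]\label{p.telg}
Is it true that Two never has a winning strategy in the compact-open game on a Menger space?
\end{prob}

The counterexamples of Aurichi and Dias \cite{ad} go through a selection principle.

\begin{defin}
A \emph{$k$-cover} of $X$ is a family of open sets such that each compact subset of $X$ is contained in one of them. The space $X$ satisfies $\SKO$ if, given $k$-covers $\mathcal U_n$ for $n\in\omega$, there are $U_n\in\mathcal U_n$ with $X=\bigcup_nU_n$.
\end{defin}

A sequence of $k$-covers with no such selection gives Two a winning strategy in the compact-open game. Also, the finite unions of members of an open cover form a $k$-cover. Writing Two$\not\uparrow$ for ``Two has no winning strategy in the compact-open game'', we thus have:
\[
\begin{array}{ccccc}
\sigma\text{-compact}&\longrightarrow&\text{Two}\not\uparrow&\longrightarrow&\SKO\\[2pt]
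\downarrow&&&&\downarrow\\[2pt]
\text{Hurewicz}&&\longrightarrow&&\text{Menger}
\end{array}
\]

\begin{thm}[Aurichi--Dias {\cite[Examples 3.11 and 3.12]{ad}}]\label{t.ad}
If $\cov<\mathfrak d$, some Menger set of reals fails $\SKO$. If a Sierpi\'nski set exists, some regular Menger space fails $\SKO$. Under either hypothesis, therefore, the Menger and compact-open games are not dual on regular spaces.
\end{thm}

They also give a ZFC example, which is Hausdorff but not regular \cite[Example 3.5]{ad}. Pawlikowski \cite{pawl} showed that the Rothberger property is characterized by its game, and they ask for the analogue.

\begin{prob}[Aurichi--Dias {\cite[Problem 1.16]{ad}}]\label{p.ad}
If $X$ satisfies $\SKO$, must Two fail to have a winning strategy in the compact-open game on $X$?
\end{prob}

Our main result answers Problem \ref{p.telg} with a set of reals and no additional hypothesis.

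\begin{thm}\label{t.main}
There is a Menger set of reals $X$ on which Two has a winning strategy in the compact-open game. If $\cov=\mathfrak d$, then $X$ can be taken to satisfy $\SKO$. If $\cov<\mathfrak b$, then $X$ can be taken to be Hurewicz.
\end{thm}

The next theorem shows that, in ZFC alone, ``Menger'' cannot be replaced by either of the two properties preceding it in the diagram.

\begin{thm}\label{t.models}
Let $X$ be a metrizable space.
\begin{itemize}
\item[$(a)$] In the Miller model, $X$ satisfies $\SKO$ if and only if Two has no winning strategy in the compact-open game on $X$.
\item[$(b)$] In the Cohen model, if $X$ is Hurewicz, then Two has no winning strategy in the compact-open game on $X$.
\end{itemize}
\end{thm}

The equality $\cov=\mathfrak d$ follows from CH, and $\cov<\mathfrak b$ holds in the Laver model. Hence:

\begin{corol}
The answer to Problem \ref{p.ad} for metrizable spaces is independent of $\mathrm{ZFC}$. So is the answer to Problem \ref{p.telg} for Hurewicz metrizable spaces.
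\end{corol}

Theorem \ref{t.models} is proved in Section \ref{s.hur}. Theorem \ref{t.main} is proved in Section \ref{s.ex}, which can be read directly after the present one.

For cardinal characteristics we refer to \cite{blass}. We use the relations $\aleph_1\le\cov\le\mathfrak d\le\mathfrak c$ and $\cof=\max\{\non,\mathfrak d\}$. There are $\mathfrak d$ functions such that each element of $\omega^\omega$ is everywhere below one of them; equivalently, the compact subsets of $\omega^\omega$ have a cofinal family of size $\mathfrak d$. In a Polish space without isolated points, fewer than $\cov$ dense open sets have dense intersection.

We close the section with a way of handling strategies for Two.

\begin{defin}
A \emph{$k$-tree} on $X$ is a family of open sets $U_s$, indexed by the nonempty $s\in\omega^{<\omega}$, such that $\{U_{s^\frown k}:k\in\omega\}$ is a $k$-cover for every $s\in\omega^{<\omega}$. A \emph{covering branch} is a $b\in\omega^\omega$ with $X=\bigcup_{n\ge1}U_{b\res n}$.
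\end{defin}

\begin{lemma}\label{l.tree}
Let $X$ be second countable. If every $k$-tree on $X$ has a covering branch, then Two has no winning strategy in the compact-open game on $X$.
\end{lemma}

\begin{proof}
Each $k$-cover of $X$ contains a countable $k$-cover: for every finite union of basic open sets that lies in some member, keep one such member.

Let $\sigma$ be a strategy for Two. At any position, the answers of $\sigma$ to the possible next moves of One form a $k$-cover. So we can recursively choose compact sets $K_s$ such that the sets $U_s=\sigma(K_{s\res1},K_{s\res2},\dots,K_s)$ form a $k$-tree. If $b$ is a covering branch, One defeats $\sigma$ by playing $K_{b\res1},K_{b\res2},\dots$
\end{proof}

\begin{lemma}[folklore]\label{l.small}
Let the second countable space $X$ be the union of a family $\mathcal C$ of compact sets.
\begin{itemize}
\item[$(a)$] If $|\mathcal C|<\mathfrak d$, then $X$ is Menger. If $|\mathcal C|<\mathfrak b$, then $X$ is Hurewicz.
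\item[$(b)$] If $|\mathcal C|<\cov$, then Two has no winning strategy in the compact-open game on $X$. In particular, $X$ satisfies $\SKO$.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$ Given open covers $\{U_{n,k}:k\in\omega\}$, choose for each $C\in\mathcal C$ a function $f_C$ with $C\subseteq\bigcup_{k\le f_C(n)}U_{n,k}$ for all $n$. Put $\mathcal F_n=\{U_{n,k}:k\le g(n)\}$. In the first case take $g$ dominated by no $f_C$; in the second take $g$ eventually above every $f_C$.

$(b)$ Given a $k$-tree and $C\in\mathcal C$, the set of $b$ such that $C\subseteq U_{b\res n}$ for some $n$ is dense and open in $\omega^\omega$. A common element of these sets is a covering branch.
\end{proof}

\section{Hurewicz spaces}\label{s.hur}

Theorem \ref{t.models} will follow from the fact that, in the two models, a Hurewicz metrizable space has few compact sets in the following sense.

\begin{defin}
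A family $\mathcal C$ of compact subsets of $X$ is \emph{$\sigma$-cofinal} if every compact subset of $X$ is covered by countably many members of $\mathcal C$.
\end{defin}

The first step is a ZFC result. Its proof adapts the method of Pawlikowski \cite{pawl}. The use of countable unions to form $k$-covers follows an argument attributed to P. Gartside in \cite{sacks}; compare \cite[Proposition 3.8]{ad}.

\begin{prop}\label{p.pawl}
Let $X$ be a second countable space with a $\sigma$-cofinal family $\mathcal C$ of size less than $\mathfrak d$. If $X$ satisfies $\SKO$, then Two has no winning strategy in the compact-open game on $X$.
\end{prop}

\begin{proof}
Let $(U_s)$ be a $k$-tree. For $C\in\mathcal C$ choose an increasing $g_C\in\omega^\omega$, with $g_C(m)>m$ for all $m$, such that for each $s\in m^{\le m}$ there is $k<g_C(m)$ with $C\subseteq U_{s^\frown k}$. Write $g_C^j$ for the $j$-th iterate of $g_C$.

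There are fewer than $\mathfrak d$ functions $j\mapsto g_C^j(i)$, where $C\in\mathcal C$ and $i\in\omega$. Choose a strictly increasing sequence $(m_j)_{j\in\omega}$ that none of them eventually dominates. For each $C$ we then have $g_C(m_j)\le m_{j+1}$ for infinitely many $j$. Indeed, if this failed for all $j\ge j_0$, induction would give $m_j\le g_C^j(m_{j_0})$ for all $j\ge j_0$.

Put $T_j=\{s\in\omega^j:s(i)<m_{i+1}\text{ for all }i<j\}$ and
\[
\mathcal V_j=\Big\{\bigcap_{s\in T_j}U_{s^\frown\varphi(s)}\ :\ \varphi\colon T_j\to m_{j+1}\Big\}.
\]
Since $T_j\subseteq m_j^{\le m_j}$, each $C\in\mathcal C$ lies in a member of $\mathcal V_j$ for infinitely many $j$. Let $\mathcal W_n$ consist of the intersections $V^0\cap\dots\cap V^n$, where $V^i\in\mathcal V_{j_i}$ for some $j_0<\dots<j_n$. Every $C\in\mathcal C$ lies in a member of every $\mathcal W_n$.

Partition $\omega$ into infinite sets $A_i$, $i\in\omega$. Because $\mathcal C$ is $\sigma$-cofinal, each family
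\[
\Big\{\bigcup_{n\in A_i}W_n\ :\ W_n\in\mathcal W_n\text{ for all }n\in A_i\Big\}
\]
is a $k$-cover. Thus $\SKO$ yields $W_n\in\mathcal W_n$, $n\in\omega$, covering $X$. Each $W_n$ lies in a member of $\mathcal V_j$ for at least $n+1$ values of $j$, so we can recursively assign distinct such values to distinct $n$. Consequently there are $V_j\in\mathcal V_j$, $j\in\omega$, covering $X$.

Let $\varphi_j$ be a function defining $V_j$, and set $b(j)=\varphi_j(b\res j)$. Inductively $b\res j\in T_j$, and $V_j\subseteq U_{b\res(j+1)}$. Hence $b$ is a covering branch, and Lemma \ref{l.tree} applies.
\end{proof}

The second step uses the semifilter trichotomy. A \emph{semifilter} is a nonempty family of infinite subsets of $\omega$ that is closed under supersets and finite modifications.

\begin{thm}[Laflamme \cite{laf}; see also {\cite[Section 9]{blass}}]\label{t.tri}
Assume $\mathfrak u<\mathfrak g$. For each semifilter $\mathcal S$ there is a finite-to-one $\varphi\colon\omega\to\omega$ such that $\{A\subseteq\omega:\varphi^{-1}[A]\in\mathcal S\}$ is the cofinite filter, a nonprincipal ultrafilter, or the family of all infinite sets.
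\end{thm}

Zdomskyy \cite{zd} used semifilters to show that Rothberger sets of reals are Hurewicz when $\mathfrak u<\mathfrak g$. We follow his approach, with a measure argument for the ultrafilter case.

\begin{prop}\label{p.ug}
If $\mathfrak u<\mathfrak g$, then every space satisfying $\SKO$ is Hurewicz.
\end{prop}

\begin{proof}
Let $X\ne\emptyset$ satisfy $\SKO$, and let $\mathcal U_j$, $j\in\omega$, be open covers. Applying the Menger property to common refinements of these covers, we find open sets $V_n$ such that each point lies in infinitely many $V_n$, and $V_n$ is covered by finitely many members of $\mathcal U_j$ whenever $j\le n$.

Apply Theorem \ref{t.tri} to the semifilter generated by the sets $\{n:x\in V_n\}$, $x\in X$, to obtain $\varphi$. Put $W_m=\bigcup\{V_n:\varphi(n)=m\}$ and $I_x=\{m:x\in W_m\}$. Each $I_x$ is infinite, and the family in Theorem \ref{t.tri} is
\[
\mathcal T=\{A\subseteq\omega:I_x\subseteq^*A\text{ for some }x\in X\}.
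\]

\emph{Claim 1.} Some infinite set is not in $\mathcal T$.

For each $n$, the sets $\{x:|I_x\cap k|>2n\}$, $k\in\omega$, form an increasing open cover of $X$. So there are $k_0<k_1<\cdots$ such that each $x$ satisfies $|I_x\cap k_n|>2n$ for infinitely many $n$. The set $A=\{k_n:n\in\omega\}$ has $|A\cap k_n|=n$, and therefore almost contains no $I_x$.

\emph{Claim 2.} $\mathcal T$ is not a nonprincipal ultrafilter.

Suppose it is. Identify $\mathcal P(\omega)$ with $2^\omega$, with its usual measure $\mu$. By the zero-one law, $\mathcal T$ has inner measure $0$ and outer measure $1$. Consider the compact sets $E_x=\{A:I_x\subseteq A\}\subseteq\mathcal T$.

If $G\subseteq2^\omega$ is open, so is $G^*=\{x:E_x\subseteq G\}$. Indeed, for $x\in G^*$ compactness gives a $k$ with $\{A:I_x\cap k\subseteq A\}\subseteq G$, and then $x\in\bigcap_{m\in I_x\cap k}W_m\subseteq G^*$. Thus $x\mapsto E_x$ is upper semicontinuous. For compact $K\subseteq X$, it follows that $\bigcup_{x\in K}E_x$ is a compact subset of $\mathcal T$, hence null.

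Given $\varepsilon>0$, the families $\{G^*:G\text{ open},\ \mu(G)<\varepsilon2^{-n-1}\}$ are therefore $k$-covers. By $\SKO$, the set $E=\bigcup_{x\in X}E_x$ has outer measure at most $\varepsilon$. So $E$ is null. Every member of $\mathcal T$ is a finite modification of a member of $E$, so $\mathcal T$ is null as well. This contradiction proves Claim 2.

By the two claims, every $I_x$ is cofinite. Choose $m_0<m_1<\cdots$ such that $\varphi(n)=m_j$ implies $n\ge j$. Then $W_{m_j}$ is covered by finitely many members of $\mathcal U_j$, and each point lies in all but finitely many $W_{m_j}$.
\end{proof}

We now describe the models. Start from $V\models\mathrm{CH}$. The \emph{Cohen model} $V[G]$ is obtained with $\mathrm{Fn}(\omega_2,2)$, and the \emph{Miller model} $V[G]$ with the countable support iteration of Miller forcing of length $\omega_2$. We use the following standard facts; see \cite{abr}, \cite{bj} and \cite[Section 11]{blass}.
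\begin{itemize}
\item[$\cdot$] Cardinals are preserved. For $\alpha<\omega_2$, the intermediate model $V[G_\alpha]$ satisfies CH, and $V[G]$ is an extension of it of the same kind.
\item[$\cdot$] For each $\Phi\colon\omega^\omega\to\omega^\omega$ in $V[G]$ there is $\alpha<\omega_2$ such that the restriction of $\Phi$ to $V[G_\alpha]$ belongs to $V[G_\alpha]$.
\item[$\cdot$] The Cohen model satisfies $\cov=\aleph_2$. The Miller model satisfies $\mathfrak u<\mathfrak g=\mathfrak d=\aleph_2$.
\end{itemize}

The next lemma is a strong form of properness: the dense sets in it need not belong to $N$. We claim no novelty for it (compare \cite{miller}), and include a proof for completeness.

\begin{lemma}\label{l.forcing}
Let $\mathbb P$ be $\mathrm{Fn}(I,2)$ or a countable support iteration of Miller forcing. Let $\theta$ be large and let $N\prec H(\theta)$ be countable and contain $\mathbb P$, together with the iteration defining it. If $p\in\mathbb P\cap N$ and $\mathcal D$ is a countable family of dense subsets of $\mathbb P\cap N$, then some $q\le p$ forces that the generic filter meets every member of $\mathcal D$.
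\end{lemma}

\begin{proof}
In the first case $\mathbb P\cap N=\mathrm{Fn}(I\cap N,2)$ is a complete subposet, and $q=p$ works.

A Miller tree is a subtree of $\omega^{<\omega}$ in which each node has one or infinitely many immediate successors, and each node has an extension of the latter kind. For $s\in T$, let $T_s$ consist of the nodes of $T$ comparable with $s$.

\emph{Claim 1.} Let $R$ be a set of Miller trees closed under the operations $T\mapsto T_s$, let $T\in R$, and let $D_n$, $n\in\omega$, be dense in $R$. Then some Miller tree $S\subseteq T$ forces that the generic filter meets every $D_n$.

Choose $T^\emptyset\subseteq T$ in $D_0$. Given $T^t$ for $t\in\omega^n$, let $s_t$ be its first splitting node, and let $s_{t,k}$, $k\in\omega$, list the immediate successors of $s_t$ in $T^t$. Choose $T^{t^\frown k}\subseteq(T^t)_{s_{t,k}}$ in $D_{n+1}$. The initial segments of the nodes $s_t$ form a Miller tree $S\subseteq T$, and $S_{s_t}\subseteq T^t$ for all $t$. So $\{T^t:t\in\omega^n\}$ is predense below $S$ for each $n$. This proves Claim 1.

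Write $\mathbb P=\mathbb P_\delta$, and put $R_\alpha=\mathbb P_\alpha\cap N$ for $\alpha\in N\cap(\delta+1)$. Take a countable $N'\prec H(\theta)$ with $N,\mathcal D\in N'$. Call a generic filter on $\mathbb P_\alpha$ \emph{good} if it meets every dense subset of $R_\alpha$ that belongs to $N'$. Call a condition \emph{good} if it forces the generic filter to be good. Below, $\alpha\le\beta$ range over $N\cap(\delta+1)$.

\emph{Claim 2.} Suppose that $G_\alpha$ is good, $u\in R_\beta$, $u\res\alpha\in G_\alpha$, and $D\in N'$ is dense in $R_\beta$. Then there is $v\in D$ with $v\le u$ and $v\res\alpha\in G_\alpha$.

Let $E$ consist of the $w\in R_\alpha$ that are incompatible with $u\res\alpha$ or have the form $v\res\alpha$ with $v\in D$ and $v\le u$. Then $E\in N'$. If $w\in R_\alpha$ is compatible with $u\res\alpha$, take a common extension $w'\in R_\alpha$ and extend ${w'}^\frown u\res[\alpha,\beta)\in R_\beta$ to some $v\in D$; then $v\res\alpha\in E$ extends $w$. So $E$ is dense in $R_\alpha$, and any element of $E\cap G_\alpha$ gives the required $v$.

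\emph{Claim 3.} Suppose that $q\in\mathbb P_\alpha$ is good and that $\dot u$ is a $\mathbb P_\alpha$-name such that $q$ forces $\dot u\in R_\beta$ and $\dot u\res\alpha\in\dot G_\alpha$. Then some good $r\in\mathbb P_\beta$ with $r\res\alpha=q$ forces $\dot u\in\dot G_\beta$.

We use induction on $\beta$, as in the proof that properness is preserved \cite{abr}. We may assume $\alpha<\beta$.

If $\beta=\gamma+1$, the induction hypothesis reduces us to $\alpha=\gamma$. Work in $V[G_\gamma]$, where $q\in G_\gamma$. For $D\subseteq R_\beta$ put
\[
D/G_\gamma=\{v(\gamma)^{G_\gamma}:v\in D,\ v\res\gamma\in G_\gamma\}.
\]
The set $R_\beta/G_\gamma$ is closed under $T\mapsto T_s$, by elementarity of $N$. By Claim 2, $D/G_\gamma$ is dense in it whenever $D\in N'$ is dense in $R_\beta$. Claim 1 gives a tree $S$, below the last coordinate of $\dot u^{G_\gamma}$, forcing that all these sets are met. Let $\dot S$ be a name for it and put $r=q^\frown\dot S$.

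If $\beta$ is a limit, choose $\alpha=\alpha_0<\alpha_1<\cdots$ in $N\cap\beta$ and cofinal there. Let $D_n$, $n\in\omega$, list the dense subsets of $R_\beta$ in $N'$. Put $q_0=q$ and $\dot u_0=\dot u$. Given $q_n$ and $\dot u_n$, Claim 2 provides a $\mathbb P_{\alpha_n}$-name $\dot u_{n+1}$ such that $q_n$ forces
\[
\dot u_{n+1}\in D_n,\qquad\dot u_{n+1}\le\dot u_n,\qquad\dot u_{n+1}\res\alpha_n\in\dot G_{\alpha_n}.
\]
The induction hypothesis then provides a good $q_{n+1}\in\mathbb P_{\alpha_{n+1}}$, with $q_{n+1}\res\alpha_n=q_n$, forcing $\dot u_{n+1}\res\alpha_{n+1}\in\dot G_{\alpha_{n+1}}$. Let $r=\bigcup_nq_n$, extended trivially to $\beta$. It forces $\dot u_n\res\alpha_k\in\dot G_{\alpha_k}$ for all $n$ and $k$. Members of $R_\beta$ have their supports inside $N\cap\beta$, so $r$ forces $\dot u_n\in\dot G_\beta$ for all $n$. This proves Claim 3.

The lemma is the case $\alpha=0$, $\beta=\delta$ of Claim 3.
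\end{proof}

Haberl, Szewczak and Zdomskyy proved that Hurewicz sets of reals are unions of $\aleph_1$ compact sets in the Sacks model \cite{sacks}, and that those containing no Cantor set have size at most $\aleph_1$ in the Miller model \cite{miller}. We need a statement of this kind that accounts for all compact subsets.

\begin{prop}\label{p.few}
In the Cohen model and in the Miller model, every Hurewicz metrizable space has a $\sigma$-cofinal family of size at most $\aleph_1$.
\end{prop}

\begin{proof}
Such a space $X$ is Lindel\"of, so we may regard it as a subspace of $Z=[0,1]^\omega$. Fix the usual countable base of $Z$, with $Z$ itself included. A set of basic open sets codes the complement of its union, and coded sets are always interpreted in the model under consideration.

For each code of a compact $C\subseteq Z$ with $C\not\subseteq X$, choose $z(C)\in C\setminus X$. For each sequence $d=(d_n)_{n\in\omega}$ in $Z\setminus X$, choose codes of compact sets $F_n(d)$ with
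\[
X\subseteq\bigcup_nF_n(d)\subseteq Z\setminus\{d_n:n\in\omega\}.
\]
These exist: the Hurewicz property gives closed sets $H_k$ missing $d_0,\dots,d_k$ such that each point of $X$ lies in all but finitely many $H_k$, and we take $F_n(d)=\bigcap_{k\ge n}H_k$.

Choose an intermediate model $W=V[G_\alpha]$ that contains the restrictions to $W$ of both choice functions, and hence of their domains. Let $\mathcal C$ be the family of compact subsets of $X$ coded in $W$. Its set of codes belongs to $W$, and $|\mathcal C|\le\aleph_1$. Likewise $\Delta=W\cap(Z\setminus X)^\omega$ belongs to $W$.

Suppose that a compact $K\subseteq X$ is not covered by countably many members of $\mathcal C$. Remove from $K$ every basic open set whose intersection with $K$ is so covered, and let $L$ be what remains. Then:
\begin{itemize}
\item[(i)] $L$ is a nonempty compact subset of $Z$;
\item[(ii)] if a basic open set $O$ meets $L$, then no member of $\mathcal C$ contains $L\cap O$;
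\item[(iii)] $L\subseteq\bigcup_nF_n(d)$ for every $d\in\Delta$.
\end{itemize}
Apart from $L$, these statements have all their parameters in $W$. We now work in $W$, with the poset $\mathbb P$ leading to $V[G]$. Let $p$ force (i)--(iii) for a name $\dot L$, and take $N$ as in Lemma \ref{l.forcing} containing $p$ and $\dot L$.

Whenever $r\le p$ is in $N$, $O$ is basic, and $r\Vdash\dot L\cap O\ne\emptyset$, put
\[
C(r,O)=Z\setminus\bigcup\{O'\text{ basic}:r\Vdash\dot L\cap O\cap O'=\emptyset\}.
\]
Then $r\Vdash\dot L\cap O\subseteq C(r,O)$, so $C(r,O)\notin\mathcal C$ by (ii). Let $d\in\Delta$ enumerate the countably many points $z(C(r,O))$, and write $F_n=F_n(d)$.

For $n\in\omega$ and basic $O$, let $D_{n,O}$ consist of those $r\in\mathbb P\cap N$ that are incompatible with $p$, or force $\dot L\cap O=\emptyset$, or force $\dot L\cap O\not\subseteq F_n$. We check that $D_{n,O}$ is dense in $\mathbb P\cap N$. By elementarity it suffices to extend a condition $r\le p$ in $N$ that forces $\dot L\cap O\ne\emptyset$. The point $z(C(r,O))$ is not in $F_n$, so it has a basic neighbourhood $O'$ whose closure misses $F_n$. As $O'$ meets $C(r,O)$, some $r'\le r$ forces $\dot L\cap O\cap O'\ne\emptyset$. By elementarity we can take $r'\in N$, and then $r'\in D_{n,O}$.

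By Lemma \ref{l.forcing}, some $q\le p$ forces that every $D_{n,O}$ is met. Then $q$ forces that each $F_n\cap\dot L$ is nowhere dense in $\dot L$. By the Baire category theorem, this contradicts (i) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.models}]
$(a)$ If $X$ satisfies $\SKO$, it is Hurewicz by Proposition \ref{p.ug}, and in particular second countable. Proposition \ref{p.few} gives a $\sigma$-cofinal family of size at most $\aleph_1<\mathfrak d$, so Proposition \ref{p.pawl} applies. The converse holds in ZFC.

$(b)$ By Proposition \ref{p.few}, $X$ is a union of at most $\aleph_1<\cov$ compact sets. Apply Lemma \ref{l.small}$(b)$.
\end{proof}

\section{Metrizable counterexamples}\label{s.ex}

The winning strategy in Theorem \ref{t.main} comes from the following observation.

\begin{lemma}\label{l.win}
Let $\pi\colon X\to2^\omega$ be a continuous surjection such that $\pi[K]$ is nowhere dense for every compact $K\subseteq X$. Then Two has a winning strategy in the compact-open game on $X$.
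\end{lemma}

\begin{proof}
Put $A_{-1}=2^\omega$. When One plays $K_n$, Two picks a nonempty clopen set $A_n\subseteq A_{n-1}\setminus\pi[K_n]$ and answers with $X\setminus\pi^{-1}[A_n]$. By compactness $\bigcap_nA_n\ne\emptyset$, and the points of $X$ mapped into this intersection are never covered.
\end{proof}

We shall find a Menger set with such a map by distinguishing the cases $\cov<\mathfrak d$ and $\cov=\mathfrak d$. This dichotomy is suggested in \cite{ad} for the related question discussed at the end of the paper. The second case needs a set that is $\mathfrak d$-concentrated on each of $\mathfrak d$ disjoint countable sets. Concentration on a single countable set is the classical source of Menger sets that are not $\sigma$-compact \cite{fm,bt}.

\begin{lemma}\label{l.conc}
Assume $\cov=\mathfrak d$. There are pairwise disjoint countable dense sets $Q_\alpha\subseteq2^\omega$, $\alpha<\mathfrak d$, whose union $Y$ has the following properties.
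\begin{itemize}
\item[$(a)$] If an open set $U$ contains some $Q_\beta$, then $|Y\setminus U|<\mathfrak d$.
\item[$(b)$] Every analytic subset of $Y$ is countable.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\{f_\xi:\xi<\mathfrak d\}$ be cofinal in $\omega^\omega$ under the pointwise order. We construct the sets recursively. Once $Q_\beta=\{q^\beta_i:i\in\omega\}$ is chosen, put
\[
U_{\beta,\xi}=\bigcup_{i\in\omega}\{y\in2^\omega:y\res f_\xi(i)=q^\beta_i\res f_\xi(i)\}\qquad(\xi<\mathfrak d).
\]
These sets are dense and open, and every open set containing $Q_\beta$ contains one of them. At stage $\alpha$, the set
\[
\bigcap_{\beta,\xi<\alpha}U_{\beta,\xi}\ \setminus\ \bigcup_{\beta<\alpha}Q_\beta
\]
is an intersection of fewer than $\cov$ dense open sets. It is therefore dense, and we let $Q_\alpha$ be a countable dense subset of it.

If $U\supseteq U_{\beta,\xi}$, then $Q_\alpha\subseteq U$ for all $\alpha>\max\{\beta,\xi\}$. This gives $(a)$.

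An uncountable analytic subset of $Y$ would contain a Cantor set $D$ disjoint from $Q_0$. Applying $(a)$ to $U=2^\omega\setminus D$ would then give $\mathfrak c<\mathfrak d$. This proves $(b)$.
\end{proof}

From now on $\pi$ and $\pi'$ denote the first and second projections of a product, and $Q\subseteq2^\omega$ is the set of eventually zero sequences. The space $2^\omega\setminus Q$ is homeomorphic to $\omega^\omega$, and its compact subsets are nowhere dense in $2^\omega$.

\begin{example}\label{e.main}
There is a Menger set $X\subseteq2^\omega\times2^\omega$ such that $\pi[X]=2^\omega$ and $\pi[K]$ is nowhere dense for every compact $K\subseteq X$. It satisfies $\SKO$ if $\cov=\mathfrak d$, and it is Hurewicz if $\cov<\mathfrak b$.
\end{example}

\begin{proof}
\emph{Case 1: $\cov<\mathfrak d$.}
Cover $2^\omega$ by closed nowhere dense sets $B_\alpha$, $\alpha<\cov$. Choose distinct points $y_\alpha\in2^\omega$, and let
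\[
X=\bigcup_{\alpha<\cov}B_\alpha\times\{y_\alpha\}.
\]
Clearly $\pi[X]=2^\omega$. By Lemma \ref{l.small}$(a)$, $X$ is Menger, and it is Hurewicz if $\cov<\mathfrak b$. If $K\subseteq X$ is compact, then $\pi'[K]$ is a compact set of size less than $\mathfrak c$, hence countable. So the compact set $\pi[K]$ is covered by countably many $B_\alpha$, and is nowhere dense by the Baire category theorem.

\emph{Case 2: $\cov=\mathfrak d$.}
Let $\{B_\alpha:\alpha<\mathfrak d\}$ be a cofinal family of compact subsets of $2^\omega\setminus Q$. With $Q_\alpha$ and $Y$ as in Lemma \ref{l.conc}, let
\[
X=(Q\times2^\omega)\ \cup\ \bigcup_{\alpha<\mathfrak d}(B_\alpha\times Q_\alpha).
\]
The sets $B_\alpha$ cover $2^\omega\setminus Q$, so $\pi[X]=2^\omega$.

Let $K\subseteq X$ be compact. The set $A=\pi'[K\setminus(Q\times2^\omega)]$ is an analytic subset of $Y$, hence countable. As the sets $Q_\alpha$ are disjoint, $I=\{\alpha:Q_\alpha\cap A\ne\emptyset\}$ is countable too. Now
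\[
\pi[K]\subseteq Q\cup\bigcup_{\alpha\in I}B_\alpha,
\]
so $\pi[K]$ is compact and meagre, and thus nowhere dense.

It remains to prove $\SKO$, which implies the Menger property. Given a sequence of $k$-covers of $X$, split it into three infinite subsequences.

Use the first subsequence to cover the countably many compact sets $\{q\}\times2^\omega$, $q\in Q$, each by a single selected set. By compactness, the set selected for $q$ contains $X\cap(V_q\times2^\omega)$ for some open neighbourhood $V_q$ of $q$. So we have covered $X\cap(V\times2^\omega)$, where $V=\bigcup_{q\in Q}V_q$. The complement of $V$ is a compact subset of $2^\omega\setminus Q$. Fix $\beta$ with $2^\omega\setminus V\subseteq B_\beta$.

Use the second subsequence in the same way for the compact sets $B_\beta\times\{y\}$, $y\in Q_\beta$. This covers $X\cap(B_\beta\times U)$ for some open $U\supseteq Q_\beta$.

Suppose that $(x,y)\in X$ is still uncovered. Then $x\notin V$, so $x\in B_\beta$, and hence $y\notin U$. Since $x\notin Q$, the point $(x,y)$ belongs to
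\[
X'=\bigcup\{B_\alpha\times\{y'\}:\alpha<\mathfrak d,\ y'\in Q_\alpha\setminus U\}\subseteq X.
\]
By Lemma \ref{l.conc}$(a)$ and the disjointness of the sets $Q_\alpha$, this is a union of fewer than $\mathfrak d=\cov$ compact sets. The traces on $X'$ of the covers in the third subsequence are $k$-covers of $X'$. By Lemma \ref{l.small}$(b)$, a selection from them covers $X'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Combine Example \ref{e.main} with Lemma \ref{l.win}, and note that $2^\omega\times2^\omega$ is homeomorphic to $2^\omega$.
\end{proof}

The theorem has a consequence for hyperspaces. A space is \emph{consonant} if the upper Kuratowski and co-compact topologies on its closed sets agree. By a theorem of Jordan \cite[Corollary 11]{jordan}, together with the duality in \cite[Theorem 6.2]{telg2}, a subset of $2^\omega$ is consonant if and only if Two has no winning strategy in the compact-open game on its complement. Consonant subsets of $2^\omega$ therefore have Menger complements. The converse now fails in ZFC.

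\begin{corol}
There is a non-consonant subset of $2^\omega$ whose complement is Menger.
\end{corol}

Aurichi and Dias also ask for a ZFC example of a regular Menger space failing $\SKO$, and they comment on the case of sets of reals \cite[Problem 3.14]{ad}. Example \ref{e.main} does not provide one, since it satisfies $\SKO$ in Case 2. We have not obtained such a set of reals in ZFC. The next example covers, in particular, all models of $\mathfrak d=\mathfrak c$.

\begin{example}\label{e.non}
If $\non\le\mathfrak d$, then some Menger set of reals fails $\SKO$.
\end{example}

\begin{proof}
By Theorem \ref{t.ad} we may assume $\cov=\mathfrak d$, and then $\cof=\mathfrak d$ as well.

Let $P=(2^\omega)^\omega$, with coordinate maps $p_n$. Call a compact $B\subseteq P$ \emph{thin} if every $p_n[B]$ is nowhere dense. Let $S$ be the topological sum of $2^\omega\setminus Q$ and the set $Q$ with the discrete topology. The Polish space $S^\omega$ is a union of $\mathfrak d$ compact sets, and these are thin as subsets of $P$. So we may fix a cover $\mathcal B$ of $P$ by at most $\mathfrak d$ thin sets.

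Let $H$ be the space of continuous maps $P\to2^\omega$ with the uniform topology. It is Polish and has no isolated points. We identify maps with their graphs.

\emph{Claim.} If $O\subseteq P\times2^\omega$ is open and all its vertical sections are dense, then $\{h\in H:h\subseteq O\}$ is dense and open in $H$.

Openness follows from compactness. For density, fix $g\in H$ and $k\in\omega$. Each $x\in P$ has a clopen neighbourhood $V_x$ and a point $y_x$ such that $V_x\times\{y_x\}\subseteq O$ and $g(x')\res k=y_x\res k$ for all $x'\in V_x$. Refine the sets $V_x$ to a finite clopen partition of $P$, and let $h$ take the corresponding value $y_x$ on each piece. Then $h\subseteq O$, and the values of $h$ and $g$ agree in the first $k$ coordinates. This proves the Claim.

In particular, the set $H_0$ of maps whose range misses $Q$ is comeagre. Let $\{M_\alpha:\alpha<\mathfrak d\}$ be cofinal among the meagre subsets of $H$. Let $(B_\alpha,N_\alpha)$, $\alpha<\mathfrak d$, list all pairs consisting of a member of $\mathcal B$ and a nonempty set from a countable base of $H$. Choose $h_\alpha\in(N_\alpha\cap H_0)\setminus\bigcup_{\beta\le\alpha}M_\beta$, and put
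\[
X=\bigcup_{\alpha<\mathfrak d}h_\alpha\res B_\alpha\ \subseteq\ P\times2^\omega.
\]
Every vertical section of $X$ is dense, and each dense open subset of $H$ contains $h_\alpha$ for all but fewer than $\mathfrak d$ indices $\alpha$.

To see that $X$ is Menger, let $\mathcal U_n$ be covers of $X$ by open subsets of $P\times2^\omega$. By the Claim, the $j$-th nonempty basic open set of $H$ contains a map $g_j\subseteq\bigcup\mathcal U_{2j}$. Cover $g_j$ by a finite $\mathcal F_{2j}\subseteq\mathcal U_{2j}$. The maps contained in some $\bigcup\mathcal F_{2j}$ form a dense open set. The uncovered part of $X$ therefore lies in fewer than $\mathfrak d$ of the compact sets $h_\alpha\res B_\alpha$. By Lemma \ref{l.small}$(a)$, finite selections from the covers with odd index cover it.

Now let $K\subseteq X$ be compact. It misses $P\times Q$, so the Claim applies to its complement. Hence $K$ meets $h_\alpha$ for fewer than $\cov$ indices $\alpha$. Each compact set $p_n[\pi[K]]$ is thus covered by fewer than $\cov$ nowhere dense sets, and so is nowhere dense. Consequently
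\[
\{X\setminus(p_n\circ\pi)^{-1}[A]\ :\ A\subseteq2^\omega\text{ nonempty and clopen}\}
\]
is a $k$-cover for each $n$. A selection from these covers is given by a sequence $(A_n)_{n\in\omega}$, and it misses all points of $X$ that project into $\prod_nA_n$. Such points exist because $\pi[X]=P$. So $\SKO$ fails.
\end{proof}

By Theorem \ref{t.ad} and Example \ref{e.non}, only the following case remains for sets of reals.

\begin{prob}
Assume $\cov=\mathfrak d<\non$. Must there be a Menger set of reals that fails $\SKO$?
\end{prob}

\end{document}
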